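\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\newcommand{\der}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\Lb}{\underline{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\title[Null propagation and chronology protection]{Null propagation and chronology protection for quantum fields with a stress energy tensor}
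\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study quantum field theories in dimension $d\geq 3$ in which compactly supported changes of the metric are implemented by local unitaries, and whose stress energy tensor obeys an energy inequality of dominant type. No field equation is assumed. It is shown that the energy of highly boosted local excitations travels along null geodesics, and that the algebras near two points of an achronal null geodesic never commute. We deduce that such a theory has no F-local extension to a base point of a compactly generated Cauchy horizon. This carries the algebraic chronology protection theorem of Kay, Radzikowski and Wald from linear fields to an axiomatic setting that allows interaction. The main tool is a uniqueness theorem for conserved tensor valued measures satisfying the dominant energy condition.
\end{abstract}

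\maketitle

\section{Introduction}

General relativity admits spacetimes that begin as globally hyperbolic ones and later develop closed timelike curves. Hawking (\cite{Haw}) described the construction of such a time machine in a bounded region by the condition that the Cauchy horizon is compactly generated, and he conjectured that the laws of physics prevent it. The main rigorous support for this chronology protection conjecture is due to Kay, Radzikowski and Wald (\cite{KRW}). They consider a linear scalar field and show that a compactly generated horizon contains points, called base points, at which the quantum theory breaks down. Their first theorem says that the field algebra has no extension which agrees with the usual one near such a point. In the terminology of \cite{Kay}, F-locality fails. Their second theorem says that Hadamard two-point functions are singular there. These statements are robust, whereas the expected stress energy tensor itself can stay bounded in special states (\cite{Kra}). We refer to \cite{Vis} for a survey.

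Both theorems rest on the propagation of singularities for the field equation (\cite{DH}). Near a base point there are pairs of points that are spacelike separated in the local geometry but joined by a long null geodesic, and a linear field transmits signals along this geodesic. It is natural to ask whether the obstruction survives interaction. Holographic models have been examined (\cite{ET}), but to our knowledge there is no general theorem. The difficulty is that the usual axioms limit propagation only from above. Einstein causality says where commutators vanish, and wavefront set conditions (\cite{BFK,SW}) say where correlation functions are regular. Neither says that a signal arrives. An interacting field could conceivably absorb or delay it on the way.

In this paper we obtain the missing lower bound from the response of the theory to changes of the metric. We use the framework of Strohmaier (\cite{St}), which builds on the relative Cauchy evolution of Brunetti, Fredenhagen and Verch (\cite{BFV}). There the stress energy tensor is a connection on a space of metrics. Its parallel transport is a unitary scattering matrix that belongs to the algebra of the region in which the metric was changed. A change of the metric is thus a local operation available in every such theory, whatever its field content.

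Let us describe the argument informally. We prepare an excitation in a tiny region of the flat past and boost it. After division by its energy, its stress energy tensor converges to a classical object. This limit is conserved because of diffeomorphism covariance, and it satisfies the dominant energy condition because the error in a quantum energy inequality is of lower order. We show that these two facts force it to follow a null geodesic. Now we change the metric near a point $x$ of the geodesic so as to redshift the beam. The energy arriving at a later point $y$ changes by a fixed fraction. Hence the scattering matrix at $x$ does not commute with the stress energy tensor at $y$.

\medskip
{\bf Summary of main results:}
We consider theories with a stress energy tensor and a Minkowski vacuum that satisfy a dominant energy inequality (Definitions \ref{defS} and \ref{defV}). We prove that
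\begin{itemize}
\item[(1)] there is a sequence of local excitations, independent of the metric, whose normalised stress energy tensors converge to that of a massless point particle on a null geodesic (Theorem \ref{thmbeam}),
\item[(2)] scattering matrices localised near two points of a null geodesic fail to commute (Theorem \ref{thmcomm}); for locally covariant theories the algebras near two points of an achronal null geodesic fail to commute in every globally hyperbolic spacetime (Theorem \ref{thmachr}),
\item[(3)] F-locality fails at every base point of a compactly generated Cauchy horizon, and no locally faithful state extends regularly to such a point (Theorem \ref{thmCP}).
\end{itemize}
The results are axiomatic. We check the assumptions for the Klein-Gordon field in Section \ref{secKG}, but not for any interacting model. Like \cite{KRW}, this paper treats the metric as given and does not address back-reaction.

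The classical input is Proposition \ref{propunique}. Its proof uses the multiplier method behind the conservation theorem in \cite[Section 4.3]{HE}, with a multiplier that degenerates along the geodesic. Geroch and Weatherall (\cite{GW}) showed that a curve which is followed arbitrarily closely by conserved tensors with dominant energy must be a geodesic. Here we need a statement in the other direction, namely that energy which starts on a null geodesic cannot leave it. For linear waves the localisation of energy along null geodesics is known from Gaussian beams (\cite{Sb}).

\subsection{Conventions}

The dimension is $d\geq 3$ and the signature is $(+,-,\ldots,-)$. Spacetimes are smooth, connected, oriented and time-oriented. We write $J(K)=J^+(K)\cup J^-(K)$, and a diamond is a set $I^+(a)\cap I^-(b)$. We put $\alpha\odot\beta=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$, so that $\Lie_{fY}g=2\,\der f\odot Y^\flat+f\Lie_Yg$. For unitaries, $A\doteq B$ means equality up to a phase.

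A test tensor is a real, smooth, compactly supported, symmetric covariant two-tensor. Stress energy tensors are continuous linear functionals on test tensors, so the volume element is absorbed into them. Such a functional $\tau$ is called conserved if $\tau(\Lie_Yg)=0$ for all compactly supported vector fields $Y$. An example is
$$
\tau_\gamma(h)=\int h(\dot\gamma(s),\dot\gamma(s))\,\der s,
$$
where $\gamma$ is an affinely parametrised inextendible null geodesic.

A symmetric tensor $T$ at a point satisfies the dominant energy condition if $T(\alpha,\beta)\geq0$ for all future directed causal $\alpha,\beta$. A symmetric tensor $q$ is called \emph{strictly dominant} if $T^{jk}q_{jk}>0$ for every such $T\neq0$. This is an open condition, and it is satisfied by $\alpha\odot\beta$ when $\alpha$ and $\beta$ are future directed timelike (see Lemma \ref{lemDEC}).

\section{The setting}

We use coordinates $(t,\bx)$ on $\R^d$ and write $\eta=\der t^2-\der\bx^2$. Let $\calN$ be the set of smooth symmetric tensors $g$ such that $g-\eta$ has compact support, $g(\partial_t,\partial_t)>0$, and $g$ is negative definite on $\ker\der t$. This is a convex set of Lorentzian metrics, which we time-orient by $\partial_t$. For $g\in\calN$ the coordinate speed of causal curves is bounded, so the level sets of $t$ are Cauchy surfaces. If $h$ is a test tensor, then $g+sh\in\calN$ for small $|s|$.

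\begin{definition}\label{defS}
A \emph{theory with stress energy tensor} consists of a Hilbert space $\calH$, von Neumann algebras $\calA_g(\calO)$ on $\calH$ for $g\in\calN$ and open $\calO\subset\R^d$, and unitaries $S(g',g)$ for $g',g\in\calN$. The algebras increase with $\calO$ and commute at $g$-spacelike separation. The unitaries satisfy $S(g,g)=\mathbf 1$, $S(g'',g')S(g',g)\doteq S(g'',g)$, and the following conditions.
\begin{itemize}
\item[(S1)] {\bf Covariance.} If $\phi_s$ is the flow of a compactly supported vector field, then $S(\phi_s^*g,g)\doteq\mathbf 1$ for small $|s|$.
\item[(S2)] {\bf Locality.} If $\supp(g'-g)\subset\calO$, then $S(g',g)\in\calA_g(\calO)$.
\item[(S3)] {\bf Causality.} If $g=\eta$ on $\{t<t_0\}$ and $\overline\calO\subset\{t<t_0\}$, then $\calA_g(\calO)=\calA_\eta(\calO)$. If $g,g+h,g+k\in\calN$ with $\supp h\subset\{t<t_0\}$ and $\supp k\subset\{t>t_0\}$, then
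$$
S(g+h+k,g)\doteq S(g+h,g)\,S(g+k,g).
$$
\end{itemize}
\end{definition}

These properties follow from the axioms in \cite[Section 2]{St} when $S(g',g)$ is taken to be the parallel transport along the segment from $g$ to $g'$. We now add assumptions about states.

\begin{definition}\label{defV}
A theory with stress energy tensor has \emph{dominant energy} if the following holds.
\begin{itemize}
\item[(V1)] {\bf Vacuum.} The net $\calA_\eta$ is covariant under a continuous unitary representation $U$ of the connected Poincar\'e group with an invariant unit vector $\Omega$. The energy-momentum $P$ has its spectrum in the closed forward cone. We write $H=P^0$, and $\langle\cdot\rangle_\psi$ for expectation values.
\item[(V2)] {\bf Expectation values.} There is a $U$-invariant set $\calD\subset\mathrm{dom}(H^{1/2})$ of unit vectors, containing $\Omega$, with the following property. For $\psi\in\calD$ and $g\in\calN$ there is a real distribution $T_g^\psi$ such that
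$$
T_g^\psi(h)=-2\rmi\,\frac{\der}{\der s}\Big|_{s=0}\langle\psi,S(g_s,g)\psi\rangle
$$
for every smooth path $g_s$ in $\calN$ that passes through $g$ at $s=0$ with derivative $h$ and is constant outside a compact set. We put $\tau^\psi_g=T_g^\psi-T_g^\Omega$.
\item[(V3)] {\bf Energy and momentum.} Let $\psi=u\Omega\in\calD$, where $u\in\calA_\eta(\calO)$ is unitary and $\calO$ is bounded. For every constant vector field $Z$ and every $f\in C_0^\infty(\R)$ we have
$$
\tau_\eta^\psi\big(f(t)\chi(\bx)\,\der t\odot Z^\flat\big)=\langle P\cdot Z\rangle_\psi\int f(t)\,\der t,
$$
whenever the cutoff function $\chi$ equals one on a sufficiently large ball.
\item[(V4)] {\bf Non-triviality.} There is $E_0>0$ such that for every non-empty open set $\calO$ some unitary $u\in\calA_\eta(\calO)$ satisfies $u\Omega\in\calD$ and $\langle H\rangle_{u\Omega}\geq E_0$.
\item[(V5)] {\bf Energy inequality.} Let $g\in\calN$, let $q$ be a smooth strictly dominant tensor field, $f\in C_0^\infty(\R^d,\R)$ and $\epsilon>0$. Then there is $C$ such that
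$$
T_g^\psi(f^2q)\geq-\epsilon\langle H\rangle_\psi-C\qquad\text{for all }\psi\in\calD.
$$
\end{itemize}
\end{definition}

The constant in (V2) gives $T$ its usual normalisation, which differs from the one in \cite{St} by a factor.

To pass to other spacetimes we use local covariance in the sense of \cite{BFV}. A locally covariant theory $\fA$ assigns a unital $C^*$-algebra $\fA(M)$ to each globally hyperbolic spacetime $M$ of dimension $d$. To each isometric embedding that preserves both orientations and has causally convex image it assigns, functorially, an injective unital $*$-homomorphism. For a connected causally convex open set $\calO\subset M$ we denote the image of $\fA(\calO)$ in $\fA(M)$ by $\fA_M(\calO)$. These subalgebras are required to commute at spacelike separation.

\begin{definition}\label{defLC}
A locally covariant theory $\fA$ has \emph{dominant energy} if there are a theory as in Definition \ref{defV} and representations $\pi_g$ of $\fA(\R^d,g)$ on $\calH$, $g\in\calN$, such that $\calA_g(\calO)=\pi_g(\fA_{(\R^d,g)}(\calO))''$ for all diamonds $\calO$.
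\end{definition}

Thus all our assumptions on states concern compactly supported perturbations of Minkowski space. Nothing is assumed about states on a spacetime with a Cauchy horizon.

\subsection{Remarks on the assumptions}

Conditions (V1)--(V3) say that there is a vacuum, that the stress energy tensor has expectation values, and that it integrates to the energy and momentum. The substantial assumption is (V5). With $\epsilon=0$ it is a state-independent quantum energy inequality for spacetime averages, of the kind known for the minimally coupled scalar field (\cite{Few,FS}). It is the dominant version of the positivity condition proposed in \cite{St} as a spectrum condition on curved spacetimes. State-independent bounds can fail, for example for non-minimal coupling (\cite{FO}). For this reason we allow the term $\epsilon\langle H\rangle_\psi$. In fact (V5) is used only along the sequence of Lemma \ref{lemboost}, whose members are localised in regions shrinking to a point.

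Condition (V4) is a form of the uncertainty principle. It is automatic when the local algebras are properly infinite and $\calD$ is large enough.

\begin{proposition}
Assume {\rm(V1)}, that $\calD$ contains every unit vector in $\bigcap_j\mathrm{dom}(H^j)$, and that $\calA_\eta(\calO)$ contains a unital copy of the $2\times2$ matrices for every non-empty open $\calO$. Then {\rm(V4)} holds.
\end{proposition}

\begin{proof}
Let $B_r$ be a Euclidean ball of radius $r$ in $\R^d$, and let $X,Y\in\calA_\eta(B_r)$ be anticommuting self-adjoint unitaries. Let $E\in[0,\infty]$ be the largest of the mean energies of $X\Omega$, $Y\Omega$ and $XY\Omega$. If $a$ is a spatial translation of length $3r$, then $X_a=U(a)XU(a)^*$ commutes with $Y$. Since $2-2\cos x\leq 2|x|$, the operators $U(\pm a)$ move each of the three vectors by at most $\delta=(6rE)^{1/2}$. Therefore
$$
\|X_aY\Omega-XY\Omega\|\leq2\delta,\qquad\|YX_a\Omega-YX\Omega\|\leq\delta .
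$$
It follows that $2=\|XY\Omega-YX\Omega\|\leq3\delta$, that is $E\geq 2/(27r)$.

Write the unitary that attains $E$ as $e^{\rmi A}$ with $A=A^*\in\calA_\eta(B_r)$. Mollifying $A$ with translations gives unitaries $e^{\rmi A_j}\in\calA_\eta(B_{2r})$ that are norm smooth under translations and converge strongly to $e^{\rmi A}$. Then $e^{\rmi A_j}\Omega\in\calD$. The mean energy is lower semicontinuous, so it exceeds $1/(14r)$ for large $j$. As $r$ is arbitrarily small, (V4) follows.
\end{proof}

\section{Propagation along null geodesics}

In this section we fix a theory with dominant energy.

\subsection{Boosted excitations}

The phases in Definition \ref{defS} drop out of the differences $\tau_g^\psi$. More precisely, let $g_s$ and $g'_s$ be paths as in (V2), through $g$ and $g'$ and with derivatives $h$ and $h'$. Then
\begin{equation}\label{phase}
S(g'_s,g')\doteq S(g_s,g)\ \text{ for small }|s|\quad\Longrightarrow\quad\tau_{g'}^\psi(h')=\tau_g^\psi(h)\ \text{ for all }\psi\in\calD .
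\end{equation}
Indeed, the phase is the quotient of the two expectation values in $\Omega$. It is therefore differentiable at $s=0$, and its derivative contributes the same constant for $\psi$ and for $\Omega$.

\begin{lemma}\label{lembasic}
Let $g\in\calN$ be equal to $\eta$ on $\{t<t_0\}$, and let $\calO$ be a bounded open set with closure in $\{t<t_0\}$. Let $\psi=u\Omega\in\calD$ with $u\in\calA_\eta(\calO)$ unitary. Then $\tau_g^\psi$ is conserved, is supported in $J_g(\overline\calO)$, and agrees with $\tau_\eta^\psi$ on $\{t<t_0\}$.
\end{lemma}

\begin{proof}
Conservation follows from (S1) and \eqref{phase}, comparing $\phi_s^*g$ with the constant path. By (S3) we have $u\in\calA_g(\calO)$. If $k$ is supported outside the closed set $J_g(\overline\calO)$, then $S(g+sk,g)$ commutes with $u$ by (S2). Its expectation values in $\psi$ and $\Omega$ then agree, so $\tau^\psi_g(k)=0$. If $k$ is supported in $\{t<t_0\}$, then (S3) gives
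$$
S(g+sk,g)\doteq S(g+sk,\eta)S(\eta,g)\doteq S(\eta+sk,\eta)S(g,\eta)S(\eta,g)\doteq S(\eta+sk,\eta),
$$
and \eqref{phase} proves the last claim.
\end{proof}

The support of $\tau^\psi_g$ meets each slab $\{|t|\leq t_1\}$ in a compact set. We may therefore pair it with tensors whose support is bounded only in time, and we will not display the spatial cutoff.

\begin{lemma}\label{lemboost}
Let $\ell=(1,\be)$ be a null vector. There are unitaries $u_n\in\calA_\eta(B_{1/n})$, where $B_r$ is the ball of radius $r$ about the origin, such that $\psi_n=u_n\Omega\in\calD$ and
$$
\Lambda_n:=\langle H\rangle_{\psi_n}\to\infty,\qquad\Lambda_n^{-1}\langle P\rangle_{\psi_n}\to\ell .
$$
\end{lemma}

\begin{proof}
By (V4) there is a unitary $v\in\calA_\eta(B_{1/n^2})$ with $v\Omega\in\calD$ whose mean momentum $(p^0,\bp)$ satisfies $p^0\geq E_0$. We also have $|\bp|\leq p^0$. Since $d\geq3$ we may conjugate $v$ by a rotation and assume $\bp\cdot\be\geq0$. Let $u_n$ be the conjugate of $v$ by the boost that multiplies $p^0+\bp\cdot\be$ by $n$ and divides $p^0-\bp\cdot\be$ by $n$. This boost maps $B_{1/n^2}$ into $B_{1/n}$, and $\Lambda_n\geq np^0/2$. After the boost, the second null component and the transverse components of the momentum are still bounded by $p^0$. The claim follows.
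\end{proof}

\begin{theorem}\label{thmbeam}
Let $\ell$, $\psi_n$ and $\Lambda_n$ be as in Lemma \ref{lemboost}. Let $g\in\calN$ be any metric that equals $\eta$ on $\{t<2\}$, and let $\gamma$ be the null geodesic of $g$ with $\gamma(s)=s\ell$ for $s<2$. Then
$$
\lim_{n\to\infty}\Lambda_n^{-1}\tau_g^{\psi_n}(h)=\tau_\gamma(h)
$$
for every test tensor $h$ supported in $\{t>0\}$.
\end{theorem}

\begin{proof}
Put $\tau_n=\Lambda_n^{-1}\tau_g^{\psi_n}$. By Lemma \ref{lembasic} and (V3), for $f\in C_0^\infty((0,2))$ and constant $Z$,
\begin{equation}\label{charges}
\tau_n\big(f(t)\,\der t\odot Z^\flat\big)=\Lambda_n^{-1}\langle P\cdot Z\rangle_{\psi_n}\int f\,\der t\ \longrightarrow\ \eta(\ell,Z)\int f\,\der t .
\end{equation}
By (V5) we have $\tau_n(f^2q)\geq-\epsilon-C'/\Lambda_n$, where $C'$ does not depend on $n$. Hence
\begin{equation}\label{pos}
\liminf_{n\to\infty}\tau_n(f^2q)\geq0
\end{equation}
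for all $f\in C_0^\infty(\R^d,\R)$ and all strictly dominant fields $q$. We proceed in four steps.

\smallskip
\noindent\underline{Step 1: The sequence $\tau_n$ is bounded on $\{t>0\}$.}
Let $h$ be supported in $\{t_0<t<t_1\}$ with $0<t_0<1$ and $t_1>2$. Let $\theta$ be the square of a smooth function of $t$ that vanishes for $t\leq t_0/2$ and equals one for $t\geq t_0$. For a constant $c>0$ and $t<t_1$ put
$$
w_0=\exp\Big(-ct-\frac1{t_1-t}\Big),\qquad a=c+\frac1{(t_1-t)^2},\qquad w=\theta w_0 ,
$$
and extend $w_0$, $w$ and $aw$ by zero to $t\geq t_1$. Then $aw$ is the square of a smooth function, and $w'=\theta'w_0-aw$. Consequently
$$
\Lie_{w\partial_t}g=2\theta'w_0\,\der t\odot\partial_t^\flat-aw\,q,\qquad
q:=2\,\der t\odot\partial_t^\flat-a^{-1}\Lie_{\partial_t}g .
$$
The function $a^{-1}$ extends smoothly to $\R$ with values in $[0,1/c]$, and $\Lie_{\partial_t}g$ has compact support. We can therefore fix $c$ so large that $q$ is strictly dominant everywhere. Conservation and \eqref{charges} give
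$$
\tau_n(aw\,q)=2\int\theta'w_0\,\der t=:b ,
$$
independently of $n$. For small $\delta>0$ both fields $q\pm\delta(aw)^{-1}h$ are smooth and strictly dominant. Applying \eqref{pos} to them yields $b\pm\delta\,\tau_n(h)\geq-o(1)$. Thus $\tau_n(h)$ is bounded.

It follows that every subsequence of $\tau_n$ has a further subsequence converging in the sense of distributions on $\{t>0\}$. Let $\tau$ be such a limit. It suffices to show that $\tau=\tau_\gamma$. Note that $\tau$ is conserved and that its support is bounded in every slab.

\smallskip
\noindent\underline{Step 2: The limit is a measure with dominant energy.}
By \eqref{pos} we have $\tau(f^2q)\geq0$. Let $\varphi\geq0$ be a test function and $\chi$ a cutoff function equal to one on $\supp\varphi$. Then $\chi^2(\varphi+\epsilon)$ is the square of a test function, and letting $\epsilon\to0$ gives $\tau(\varphi q)\geq0$. Hence $\varphi\mapsto\tau(\varphi q)$ is a positive Radon measure. Strictly dominant fields span all symmetric tensors locally, so
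$$
\tau(h)=\int T^{jk}h_{jk}\,\der\mu
$$
with a positive Radon measure $\mu$ and a locally $\mu$-integrable tensor field $T$. Now take $q=\alpha\odot\beta$, where $\alpha$ and $\beta$ run through a countable family of future directed timelike fields whose values are dense in each future cone. This shows that $T$ satisfies the dominant energy condition $\mu$-almost everywhere.

\smallskip
\noindent\underline{Step 3: The flat region $\{0<t<2\}$.}
Taking $Z=\ell$ in \eqref{charges} gives $T(\der t,\ell^\flat)=0$ almost everywhere in this region. By Lemma \ref{lemDEC} we then have $\tau=\nu\,\ell\otimes\ell$ with a positive measure $\nu$. Conservation means $\ell^j\partial_j\nu=0$. The support of $\nu$ is therefore a union of segments $\{(t,\bx_0+t\be)\mid0<t<2\}$. By Lemma \ref{lembasic} it lies in $\{|\bx|\leq t\}$, which forces $\bx_0=0$. Thus $\tau$ is a multiple of $\tau_\gamma$ in the flat region. The choice $Z=\partial_t$ in \eqref{charges} shows that the multiple is one.

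\smallskip
\noindent\underline{Step 4: The curved region.}
By Steps 2 and 3 the assumptions of Proposition \ref{propunique} are satisfied. Hence $\tau=\tau_\gamma$ on $\{t>0\}$.
\end{proof}

\subsection{Failure of commutativity}

We now place a change of the metric in the path of the beam.

\begin{theorem}\label{thmcomm}
Let $g\in\calN$, and let $x\neq y$ be points on a null geodesic of $g$, with open neighborhoods $\calO_1$ and $\calO_2$. Then there are test tensors $h$ and $k$, supported in $\calO_1$ and $\calO_2$ respectively, such that $S(g+h,g)$ and $S(g+k,g)$ do not commute, not even up to a phase. In particular
$$
[\calA_g(\calO_1),\calA_g(\calO_2)]\neq\{0\}.
$$
\end{theorem}

\begin{proof}
We may assume that $x$ is the earlier point and, after shrinking the neighborhoods, that a level set of $t$ separates $\calO_1$ from $\calO_2$. The maximally extended geodesic $\gamma$ is a straight line in the far past. We place the origin of the coordinates on this line, so early that $g=\eta$ on $\{t<2\}$ and $\calO_1\subset\{t>2\}$. Then $\gamma$ is as in Theorem \ref{thmbeam} for a suitable $\ell$.

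Write the image of $\gamma$ as a graph $\bx=\mathbf c(t)$, and let $\xi=\dot\gamma^\flat$, with spatial components $\xi_i(t)$. Put
$$
\varphi(t,\bx)=\chi(t,\bx)\,\xi_i(t)\big(x^i-c^i(t)\big),
$$
where $\chi\in C_0^\infty(\calO_1)$ is non-negative and $\chi(x)>0$. Since $\xi(\dot\gamma)=0$, we have $\varphi=0$ and $\der\varphi=\chi\,\xi$ along $\gamma$. For small $\epsilon>0$ define $g'=g+h\in\calN$ by
$$
(g')^{-1}=g^{-1}+\epsilon\varphi\,\partial_t\otimes\partial_t .
$$
Consider Hamilton's equations for $\frac12(g')^{-1}$, with parameter $\sigma$. Along $\gamma$ they differ from those for $g$ only by the force term $-\frac12\epsilon\,\zeta(\partial_t)^2\der\varphi$, where $\zeta$ is the momentum. They are therefore solved by $(\gamma(s),a\,\xi(s))$ if
$$
\frac{\der s}{\der\sigma}=a,\qquad\frac{\der a}{\der\sigma}=-\frac\epsilon2\,a^2\,\xi(\partial_t)^2\chi .
$$
With $a=1$ in the past, $a$ takes the constant value
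$$
a_+=\exp\Big(-\frac\epsilon2\int\xi(\partial_t)^2\chi\,\der s\Big)<1
$$
to the future of $\calO_1$. So the null geodesic $\gamma'$ of $g'$ that starts as $\gamma$ has the same image as $\gamma$, and $\tau_{\gamma'}=a_+\tau_\gamma$ on $\calO_2$.

Let $k_0=f\,\der t\otimes\der t$, where $f\in C_0^\infty(\calO_2)$ is non-negative and $f(y)>0$. Then $\tau_\gamma(k_0)>0$. Suppose that $S(g',g)$ commutes up to a phase with $S(g+sk_0,g)$ for all small $|s|$. By (S3),
$$
S(g'+sk_0,g')\doteq S(g',g)\,S(g+sk_0,g)\,S(g',g)^*\doteq S(g+sk_0,g).
$$
By \eqref{phase} we get $\tau^{\psi_n}_{g'}(k_0)=\tau^{\psi_n}_g(k_0)$ for all $n$. We divide by $\Lambda_n$ and apply Theorem \ref{thmbeam} to both metrics. This gives $a_+\tau_\gamma(k_0)=\tau_\gamma(k_0)$, a contradiction. The last statement follows from (S2).
\end{proof}

\begin{rem}
The geodesic in Theorem \ref{thmcomm} may contain conjugate points. A null geodesic cannot be replaced by a timelike one, because the massless scalar field in four dimensional Minkowski space commutes at timelike separation.
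\end{rem}

\begin{theorem}\label{thmachr}
Let $\fA$ be a locally covariant theory with dominant energy, and let $M$ be any globally hyperbolic spacetime of dimension $d$. Let $x\neq y$ be joined by an achronal null geodesic segment, and let $\calO_1\ni x$ and $\calO_2\ni y$ be diamonds. Then $\fA_M(\calO_1)$ and $\fA_M(\calO_2)$ do not commute.
\end{theorem}

\begin{proof}
Moving $x$ and $y$ slightly inwards, we may assume that they are interior points of the achronal segment. By Lemma \ref{lemembed} there is a diamond $\calV\subset M$, containing the part of the geodesic from $x$ to $y$, that is also a causally convex subset of $(\R^d,g')$ for some $g'\in\calN$. Choose diamonds $\calV_1\ni x$ and $\calV_2\ni y$ with $\calV_i\subset\calO_i\cap\calV$.

By Theorem \ref{thmcomm} the algebras $\calA_{g'}(\calV_i)$ do not commute. They are the weak closures of the images of $\fA_\calV(\calV_i)$ under one $*$-homomorphism of $\fA(\calV)$. Hence $\fA_\calV(\calV_1)$ and $\fA_\calV(\calV_2)$ do not commute. Since $\fA(\calV)\to\fA(M)$ is injective, the same is true of $\fA_M(\calV_i)\subset\fA_M(\calO_i)$.
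\end{proof}

\section{Compactly generated Cauchy horizons}\label{secCP}

Let $M$ be a spacetime, not necessarily globally hyperbolic, and let $\Sigma\subset M$ be a connected, closed, acausal topological hypersurface. We use the following facts from \cite[Chapter 14]{ON}. The domain of dependence $D=D(\Sigma)$ is open, causally convex in $M$, and globally hyperbolic. The Cauchy horizon $H^+(\Sigma)$ is closed, disjoint from $D$ and contained in $I^+(\Sigma)$. Each of its points is the future endpoint of a past inextendible null geodesic in $H^+(\Sigma)$, called a generator. Finally,
\begin{equation}\label{belowH}
I^-(q)\cap I^+(\Sigma)\subset D\qquad\text{for all }q\in H^+(\Sigma).
\end{equation}

The horizon is \emph{compactly generated} if all generators, followed to the past, enter a fixed compact set and remain in it (\cite{Haw}). A \emph{base point} is a limit of points of one generator whose parameters tend to its past end (\cite{KRW}). By compactness, a non-empty compactly generated horizon has base points.

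A locally covariant theory gives the algebra $\fA(D)$ of the initial region. If $\calU$ is an open neighborhood of $p\in H^+(\Sigma)$ that is globally hyperbolic in its own right, the theory also gives $\fA(\calU)$. Call $\calO$ \emph{small} if it is a relatively compact diamond of $D$ contained in $\calU$. As $D$ is causally convex in $M$, such a set is causally convex in $\calU$ too. Thus $\fA(\calO)$ embeds in both $\fA(D)$ and $\fA(\calU)$.

We say that the theory has an \emph{F-local extension to $p$} if, for some $\calU$, both algebras embed in a common $*$-algebra in such a way that $\fA_D(\calO)$ and $\fA_\calU(\calO)$ have the same image for all small $\calO$. This is a weak form of the condition in \cite{Kay,KRW}. We say that a state $\omega$ of $\fA(D)$ \emph{extends regularly to $p$} if, for some $\calU$, there is a state $\omega_\calU$ of $\fA(\calU)$ with
$$
\omega(A_1\cdots A_n)=\omega_\calU(A_1\cdots A_n)
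$$
for all $n$, all small $\calO_i$ and all $A_i\in\fA(\calO_i)$. The state is \emph{locally faithful} if it is faithful on the algebra generated by any finite number of relatively compact diamonds.

\begin{theorem}\label{thmCP}
Let $\fA$ be a locally covariant theory with dominant energy, and let $p$ be a base point of $H^+(\Sigma)$. In every globally hyperbolic neighborhood $\calU$ of $p$ there are small sets $\calO_1,\calO_2$ that are spacelike separated in $\calU$ and satisfy
$$
[\fA_D(\calO_1),\fA_D(\calO_2)]\neq\{0\}.
$$
Consequently the theory has no F-local extension to $p$, and no locally faithful state of $\fA(D)$ extends regularly to $p$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemhorizon} there are points $x,z\in\calU\cap D$ that are joined by an achronal null geodesic segment in $D$ but are not causally related in $\calU$. The causal relation of $\calU$ is closed, and $D$ is strongly causal. Hence there are small sets $\calO_1\ni x$ and $\calO_2\ni z$ that are spacelike separated in $\calU$. Theorem \ref{thmachr}, applied to $D$, gives $A_i\in\fA(\calO_i)$ whose commutator $C$ in $\fA(D)$ is non-zero.

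In $\fA(\calU)$ the algebras of $\calO_1$ and $\calO_2$ commute. This excludes an F-local extension. If $\omega$ extends regularly, then $\omega(C^*C)$ can be computed in $\fA(\calU)$, where it vanishes. So $\omega$ is not locally faithful.
\end{proof}

\section{The Klein-Gordon field}\label{secKG}

For this field the failure of F-locality is the first theorem of \cite{KRW}. We include the example to show that our assumptions are consistent.

Let $m>0$ and take the Fock representation of the Minkowski vacuum. It is shown in \cite[Section 4]{St} that the scattering maps of compactly supported metric perturbations are unitarily implemented and give a theory with stress energy tensor. The Weyl algebras form a locally covariant theory (\cite{BFV}). Let $\calD$ be the set of coherent vectors $W(v)\Omega$, where $W(v)$ is the Weyl operator of a real smooth solution $v$ in Minkowski space with compactly supported Cauchy data.

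In \cite{St} one has $S(g',g)=S_c(g')S_c(g)^*$, where $S_c(g)$ is the canonical implementer relative to $\eta$. The vector $S_c(g)^*\Omega$ is a Gaussian determined by a Hilbert-Schmidt operator of norm less than one that depends smoothly on $g$ (\cite[Section 4 and Appendix B]{St}). This gives (V2) for $\Omega$. Next let $S_s=S(g_s,g)$ implement the symplectic map $R_s$. By the Weyl relations,
$$
\langle W(v)\Omega,S_sW(v)\Omega\rangle=e^{\rmi\vartheta(s)}\langle\Omega,W(R_sv-v)S_s\Omega\rangle ,
$$
where $\vartheta(s)$ is a fixed multiple of the symplectic product of $v$ and $R_sv$. The vacuum expectation value of the field is zero, so the factor $W(R_sv-v)$ does not contribute to the derivative at $s=0$. The derivative of $\vartheta$ is the first variation of the relative Cauchy evolution, computed in \cite[Theorem 4.3]{BFV}. One obtains
$$
\tau_g^{W(v)\Omega}(h)=\int\Big(\nabla^j\phi\nabla^k\phi-\tfrac12g^{jk}\big(\nabla^l\phi\nabla_l\phi-m^2\phi^2\big)\Big)h_{jk}\,\der\mathrm{Vol}_g ,
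$$
where $\phi$ solves the Klein-Gordon equation for $g$ and agrees with $\pm v$ in the past.

This is the classical stress energy tensor. It satisfies the dominant energy condition, so (V5) holds with $\epsilon=0$. Its charges are the mean energy and momentum of the coherent vector, which is (V3). Replacing $v$ by a large multiple gives (V4).

\appendix

\section{Conserved measures with dominant energy}

We identify vectors and covectors by the metric.

\begin{lemma}\label{lemDEC}
Let $e_0,\ldots,e_{d-1}$ be an orthonormal frame with $e_0$ future directed, and put $L=e_0+e_1$, $\Lb=e_0-e_1$. Let $T$ satisfy the dominant energy condition, and put
$$
E=T(e_0,e_0),\qquad F=T(e_0,L).
$$
Then $0\leq F\leq2E$ and $0\leq T(\Lb,\Lb)\leq4E$. All other components of $T$ in the frame $L,\Lb,e_2,\ldots,e_{d-1}$ are bounded by a universal multiple of $\sqrt{EF}$. In particular $E=0$ implies $T=0$, and $F=0$ implies that $T$ is a non-negative multiple of $L\otimes L$.
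\end{lemma}

\begin{proof}
The numbers $A=T(L,L)$, $B=T(L,\Lb)$ and $C=T(\Lb,\Lb)$ are non-negative, with $4E=A+2B+C$ and $2F=A+B$. This gives the first claims and the bounds for $A$ and $B$.

Let $e$ be a unit vector orthogonal to $e_0$ and $e_1$. For real $s$ the vector $n_s=L+2se+s^2\Lb$ is future directed and null. The quadratic polynomials $T(n_s,L)$ and $T(n_s,\Lb)$ are therefore non-negative, so
$$
T(e,L)^2\leq AB,\qquad T(e,\Lb)^2\leq BC .
$$
The inequalities $T(n_s,n_s)+T(n_{-s},n_{-s})\geq0$ and $T(n_s,n_{-s})\geq0$ combine to
$$
4s^2|T(e,e)|\leq A+2s^2B+s^4C .
$$
Optimising in $s$ gives $2|T(e,e)|\leq B+\sqrt{AC}$. The remaining components follow by polarisation.
\end{proof}

\begin{proposition}\label{propunique}
Let $g\in\calN$ and let $\gamma$ be an affinely parametrised, future directed, inextendible null geodesic. Let $\tau=T\mu$ be a conserved tensor valued Radon measure on $\{t>0\}$, where $\mu\geq0$ and $T$ satisfies the dominant energy condition $\mu$-almost everywhere. Assume that the support of $\tau$ is bounded in each slab $\{0<t\leq t_1\}$, and that $\tau=\tau_\gamma$ on $\{0<t<2\}$. Then $\tau=\tau_\gamma$ on $\{t>0\}$.
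\end{proposition}

\begin{proof}
Write the image of $\gamma$ as a graph $\bx=\mathbf c(t)$, $t\in\R$, and put $\rho=|\bx-\mathbf c(t)|^2$. Define $K(t,\bx)$ by parallel transport of $\dot\gamma$ along the straight coordinate segment from $(t,\mathbf c(t))$ to $(t,\bx)$. This is a smooth future directed null vector field. At points of $\gamma$ its covariant derivative vanishes in the spatial directions by construction, and in the direction $\dot\gamma$ by the geodesic equation. Hence $\nabla K=0$ on $\gamma$. We use the multiplier
$$
X=K+\rho\,\partial_t,\qquad\pi=\Lie_Xg=\Lie_Kg+2\,\der\rho\odot\partial_t^\flat+\rho\,\Lie_{\partial_t}g .
$$

Fix $t_1>2$. All constants below are uniform on a compact set containing $\supp\tau\cap\{t\leq t_1\}$. The tensor $\pi$ vanishes on $\gamma$, so $\pi=O(\rho^{1/2})$. Since $K$ is null, $(\Lie_Kg)(K,K)=K(g(K,K))=0$. Since $K$ is tangent to $\gamma$,
$$
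K(\rho)=2(x^i-c^i)\big(K^i-K^0\,\der c^i/\der t\big)=O(\rho).
$$
It follows that $\pi(K,K)=O(\rho)$.

We apply Lemma \ref{lemDEC} with $e_0$ proportional to $\der t$ and $L$ proportional to $K$. In the contraction $T^{jk}\pi_{jk}$ the coefficient of $T(\Lb,\Lb)$ is $\frac14\pi(L,L)$. Therefore
$$
|T^{jk}\pi_{jk}|\leq C_1\big(\rho E+\rho^{1/2}\sqrt{EF}\big)\leq 2C_1(\rho E+F).
$$
On the other hand, $\partial_t-\delta e_0$ is future directed causal for some uniform $\delta>0$. Hence $T(e_0,\partial_t)\geq\delta E$, and
\begin{equation}\label{coercive}
T(\der t,X)\geq C_2^{-1}(F+\rho E).
\end{equation}

Let $m$ be the positive measure on $(0,\infty)$ given by $m(f)=\tau(f(t)\,\der t\odot X^\flat)$. Conservation, applied to $w(t)X$, reads $2m(w')+\tau(w\pi)=0$. The two estimates above therefore give a constant $C$ with
$$
|m(w')|\leq C\,m(w)\qquad\text{for all }0\leq w\in C_0^\infty((0,t_1)).
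$$
We have $m=0$ on $(0,2)$, because $\tau=\tau_\gamma$ there and $g(\dot\gamma,X)=0$ on $\gamma$. Choose $w\geq 0$ to be positive on $[1,t_1-1]$, with $w'\leq-(C+1)w$ for $t\geq1$. Then
$$
(C+1)\,m(w)\leq-m(w')\leq C\,m(w),
$$
so $m(w)=0$. Since $t_1$ is arbitrary, $m=0$.

By \eqref{coercive} and Lemma \ref{lemDEC}, up to a $\mu$-null set, $T$ vanishes off $\gamma$ and is a multiple of $\dot\gamma\otimes\dot\gamma$ on $\gamma$. Thus $\tau(h)=\int h(\dot\gamma,\dot\gamma)\,\der\nu(s)$ for a Radon measure $\nu$ on the parameter interval. For any vector field $Y$ we have $(\Lie_Yg)(\dot\gamma,\dot\gamma)=2\frac{\der}{\der s}g(Y,\dot\gamma)$, and $g(Y,\dot\gamma)$ can be an arbitrary test function of $s$. Conservation therefore implies that $\nu$ is a constant multiple of $\der s$. The constant is one, because $\tau=\tau_\gamma$ for $t<2$.
\end{proof}

\section{Two lemmas on achronal null geodesics}

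\begin{lemma}\label{lemembed}
Let $(M,g)$ be globally hyperbolic, and let $x<y$ be interior points of an achronal null geodesic segment $\gamma$. Then there is a diamond $\calV\subset M$, containing the part of $\gamma$ from $x$ to $y$, which embeds isometrically onto a causally convex subset of $(\R^d,g')$ for some $g'\in\calN$. The embedding preserves both orientations.
\end{lemma}

\begin{proof}
First, $J^+(x)\cap J^-(y)$ is the part of $\gamma$ from $x$ to $y$. Indeed, any other causal curve from $x$ to $y$, preceded by a piece of $\gamma$, is not a null pregeodesic. It could be deformed to a timelike curve between two points of $\gamma$, contrary to achronality.

By \cite{BS} we can write $M=\R\times\Sigma$ and $g=N^2\der t^2-h_t$. The projection of $\gamma$ to $\Sigma$ is an immersion because $\partial_t$ is timelike, and it is injective because $\gamma$ is achronal. A tubular neighborhood of the interior of this arc is diffeomorphic to $\R^{d-1}$. We obtain an oriented chart $\R\times\R^{d-1}\subset M$ and, after rescaling, $J^+(x)\cap J^-(y)\subset\{|\bx|<1\}$.

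Let $x_j\ll x$ increase to $x$, and let $y_j\gg y$ decrease to $y$. The compact sets $J^+(x_j)\cap J^-(y_j)$ decrease to $J^+(x)\cap J^-(y)$. For large $j$ the diamond $\calV=I^+(x_j)\cap I^-(y_j)$ is therefore contained in $I\times\{|\bx|<1\}$ for a compact interval $I$.

Choose $\chi,\zeta\in C_0^\infty(\R^d,[0,1])$ as follows. The function $\chi$ equals one on $I\times\{|\bx|\leq3\}$. The function $\zeta$ vanishes for $|\bx|\leq1$ and equals one on $I\times\{2\leq|\bx|\leq3\}$. For $\kappa>0$ put
$$
g'=\chi g+(1-\chi)\eta-\kappa\,\zeta\,\der\bx^2\in\calN .
$$
Then $g'=g$ on $\calV$, and on $I\times\{|\bx|\leq3\}$ every $g'$-causal vector is $g$-causal. For large $\kappa$ no $g'$-causal curve can cross the shell $\{2\leq|\bx|\leq3\}$ during the time interval $I$. A $g'$-causal curve with both endpoints in $\calV$ then stays in $I\times\{|\bx|\leq3\}$. It is thus $g$-causal, and hence contained in $\calV$.
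\end{proof}

The next lemma is a variant of \cite[Proposition 2]{KRW}. We need the connecting geodesic to be achronal, so we give a proof. The notation is that of Section \ref{secCP}. Causal futures and pasts without a subscript refer to $M$.

\begin{lemma}\label{lemhorizon}
Let $p$ be a base point and $\calU$ a globally hyperbolic open neighborhood of $p$. Then there are distinct points $x,z\in\calU\cap D$ that are joined by an achronal null geodesic segment in $D$, but by no causal curve in $\calU$.
\end{lemma}

\begin{proof}
Let $c$ be a future directed timelike curve in $\calU\cap I^+(\Sigma)$ from a point $x_0$ to $p$. By \eqref{belowH} it lies in $D$, except for its endpoint $p$. Let $\sigma$ be a generator, parametrised towards the past, with $\sigma(s_n)\to p$ as $s_n$ tends to the end of the parameter interval. We may assume $\sigma(s_n)\in I^+_\calU(x_0)$ for all $n$.

Follow $\sigma$ from $s_1$ for as long as it stays in $\calU$. This gives a past inextendible causal curve of $\calU$. It cannot remain in the compact set $J^+_\calU(x_0)\cap J^-_\calU(\sigma(s_1))$. Hence there is $s'>s_1$ with
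$$
q=\sigma(s')\in\calU\setminus J_\calU^+(x_0).
$$
For $s_n>s'$ we have $x_0\ll\sigma(s_n)\leq q$ in $M$. So $q$ belongs to the open set $(I^+(x_0)\cap\calU)\setminus J^+_\calU(x_0)$. Choose a point $z\in I^-(q)$ in this set. By \eqref{belowH} we have $z\in D$.

The set $J^+(x_0)\cap J^-(z)$ is a compact subset of $D$. It contains $x_0$ but not $p$. Let $x$ be the last point of $c$ in it. Then $x\in J^-(z)\setminus I^-(z)$. Since $x\in J_\calU^+(x_0)$ and $z\notin J^+_\calU(x_0)$, we have $z\notin J^+_\calU(x)$, and in particular $x\neq z$. Thus $x$ and $z$ are joined by an achronal null geodesic segment, which lies in $D$ by causal convexity. Finally $x\notin J^+_\calU(z)$, since no closed causal curve meets $D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} A.~N. Bernal and M.~S\'anchez, \emph{Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes}, Comm. Math. Phys. {\bf 257} (2005), 43--50.

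\bibitem{BFK} R.~Brunetti, K.~Fredenhagen and M.~K\"ohler, \emph{The microlocal spectrum condition and Wick polynomials of free fields on curved spacetimes}, Comm. Math. Phys. {\bf 180} (1996), 633--652.

\bibitem{BFV} R.~Brunetti, K.~Fredenhagen and R.~Verch, \emph{The generally covariant locality principle -- a new paradigm for local quantum field theory}, Comm. Math. Phys. {\bf 237} (2003), 31--68.

\bibitem{DH} J.~J. Duistermaat and L.~H\"ormander, \emph{Fourier integral operators II}, Acta Math. {\bf 128} (1972), 183--269.

\bibitem{ET} R.~Emparan and M.~Toma\v{s}evi\'c, \emph{Holography of time machines}, J. High Energy Phys. (2022).

\bibitem{Few} C.~J. Fewster, \emph{A general worldline quantum inequality}, Classical Quantum Gravity {\bf 17} (2000), 1897--1911.

\bibitem{FO} C.~J. Fewster and L.~W. Osterbrink, \emph{Quantum energy inequalities for the non-minimally coupled scalar field}, J. Phys. A {\bf 41} (2008), 025402.

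\bibitem{FS} C.~J. Fewster and C.~J. Smith, \emph{Absolute quantum energy inequalities in curved spacetime}, Ann. Henri Poincar\'e {\bf 9} (2008), 425--455.

\bibitem{GW} R.~Geroch and J.~O. Weatherall, \emph{The motion of small bodies in space-time}, Comm. Math. Phys. {\bf 364} (2018), 607--634.

\bibitem{Haw} S.~W. Hawking, \emph{Chronology protection conjecture}, Phys. Rev. D {\bf 46} (1992), 603--611.

\bibitem{HE} S.~W. Hawking and G.~F.~R. Ellis, \emph{The large scale structure of space-time}, Cambridge University Press, 1973.

\bibitem{Kay} B.~S. Kay, \emph{The principle of locality and quantum field theory on (non globally hyperbolic) curved spacetimes}, Rev. Math. Phys., special issue (1992), 167--195.

\bibitem{KRW} B.~S. Kay, M.~J. Radzikowski and R.~M. Wald, \emph{Quantum field theory on spacetimes with a compactly generated Cauchy horizon}, Comm. Math. Phys. {\bf 183} (1997), 533--556.

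\bibitem{Kra} S.~V. Krasnikov, \emph{Quantum stability of the time machine}, Phys. Rev. D {\bf 54} (1996), 7322--7327.

\bibitem{ON} B.~O'Neill, \emph{Semi-Riemannian geometry}, Academic Press, 1983.

\bibitem{Sb} J.~Sbierski, \emph{Characterisation of the energy of Gaussian beams on Lorentzian manifolds: with applications to black hole spacetimes}, Anal. PDE {\bf 8} (2015), 1379--1420.

\bibitem{St} A.~Strohmaier, \emph{An analytic approach to the stress energy tensor in quantum field theory}, arXiv preprint (2025).

\bibitem{SW} A.~Strohmaier and E.~Witten, \emph{The timelike tube theorem in curved spacetime}, arXiv:2303.16380.

\bibitem{Vis} M.~Visser, \emph{The quantum physics of chronology protection}, arXiv:gr-qc/0204022.

\end{thebibliography}

\end{document}
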